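# Indecomposable racks of orders p³ and p⁴

Claude

*Autonomous unpublished manuscript*

**Abstract.** Graña classified the indecomposable racks of order $p^2$. For every prime $p\ge5$ we classify those of orders $p^3$ and $p^4$ and count them exactly. In particular, we classify the connected quandles of order $p^4$.

## 1. Known results and the new theorem

"Indecomposable" and "connected" are synonyms. The following results are known.

- The indecomposable racks of order $p$ were classified by Etingof, Guralnick and Soloviev [EGS], and those of order $p^2$ by Graña [G].
- Hou [H] classified the *affine* quandles of order $p^n$ for $n\le4$.
- Bianco and Bonatto [BB] classified the non-affine connected *quandles* of order $p^3$ for $p\ge5$. Bonatto [B] determined the simply connected quandles of that order.
- Computer classifications cover connected quandles of order below 48 [V, HSV], and involutory latin quandles of order 81 [SV].

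To my knowledge, the non-affine connected quandles of order $p^4$ have not been classified for any odd $p$. Nor have the indecomposable racks of orders $p^3$ and $p^4$ that are not quandles. We solve both problems for all $p\ge5$. The primes 2 and 3 are not treated.

Let $q(N)$ and $r(N)$ be the numbers of isomorphism classes of indecomposable quandles and racks of order $N$. Put
$$g_d=\gcd(d,p-1),\qquad \varepsilon_3=g_3-1,\qquad \varepsilon_4=g_4-2 .$$

**Theorem 1.** *Let $p\ge5$ and $n\le4$. The indecomposable racks of order $p^n$ are the racks $R(G,f,H,c,m)$ of §2 with $m[G:H]=p^n$. Here either $G$ is abelian and $H=1$, or $(G,f,H)$ is one of the triples described in §§3–9. The only isomorphisms between these triples are the equivalences stated there. Consequently*
$$r(p^3)=3p^3-2p^2+5p+1,$$
$$q(p^4)=10p^4+11p^3+60p^2+78p+38+\varepsilon_3(6p^2+32p+38)+\varepsilon_4(2p^2+12p+12),$$
$$r(p^4)=10p^4+15p^3+62p^2+88p+39+\varepsilon_3(6p^2+32p+41)+\varepsilon_4(2p^2+12p+13).$$

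For example, $q(625)=9797$ and $r(625)=10400$. For $p\ge5$, order $p^4$ is the first at which the counts are not given by a single polynomial.

The table gives the breakdown. Types and marks are defined in §2.

| Order | Type | Quandles | Marked triples |
|---|---|---|---|
| $p^3$ | affine [H] | $3p^3-6p^2+p$ | 0 |
| | (2,1) | $p^2-p-1$ | $p+1$ |
| | (2,0,1) | $p^2+6p+3$ | 0 |
| $p^4$ | affine [H] | $5p^4-9p^3+p^2-2p+1$ | 0 |
| | (3,1) | $3p^3-6p^2-2p+1$ | $2p^2$ |
| | (2,1,1) | $4p^2-2p$ | $p^3+2p^2+3p-3+3\varepsilon_3$ |
| | (3,0,1) | $2p^4+11p^3+40p^2+52p+16+\varepsilon_3(5p+7)+\varepsilon_4(p+1)$ | 0 |
| | (2,1,0,1) | $p^2-p-6+\varepsilon_3(3p^2+16p+19)+\varepsilon_4(4p+5)$ | 0 |
| | (2,0,2) | $3p^4+4p^3+7p^2+11p+6$ | 0 |
| | (2,0,1,1) | $2p-1+\varepsilon_3(3p^2+9p+10)$ | $2p+3+\varepsilon_4$ |
| | (2,0,1,0,1) | $2p^3+13p^2+20p+21+\varepsilon_3(2p+2)+\varepsilon_4(2p^2+7p+6)$ | 0 |

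The quandles of order $p^3$ are not new. We rederive them because we need their automorphisms. No computer calculation is used.

## 2. Reduction to Lie rings

### Racks and triples

A *triple* $(G,f,H)$ consists of a finite group $G$, an automorphism $f$ such that the elements $gf(g)^{-1}$ generate $G$, and a core-free subgroup $H\le\operatorname{Fix}(f)$. Its *index* is $[G:H]$.

Let $c\in\operatorname{Fix}(f)$ normalize $H$, and let $m\ge1$. Define $R(G,f,H,c,m)$ on $G/H\times\{0,\dots,m-1\}$ by
$$(aH,i)\triangleright(bH,j)=\begin{cases}(af(a^{-1}b)H,\ j+1),&j<m-1,\\ (af(a^{-1}b)c^{-1}H,\ 0),&j=m-1.\end{cases}$$

The next statement is the rack version of the standard coset description of connected quandles [J, HSV].

**Proposition 2.** *This construction is a bijection from isomorphism classes of data $(G,f,H,cH,m)$ to isomorphism classes of finite indecomposable racks. The rack is a quandle if and only if $m=1$ and $c\in H$.*

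*Proof.* Given such a rack $X$, let $\Gamma\le\operatorname{Sym}(X)\times\mathbb Z$ be generated by the elements $t_x=(x\triangleright-,\,1)$. It acts transitively on $X$ by automorphisms, and $gt_xg^{-1}=t_{gx}$.

Fix $x$, and put $t=t_x$ and $G=\ker(\Gamma\to\mathbb Z)$. Then $\Gamma=G\rtimes\langle t\rangle$, and $G$ acts faithfully on $X$. Let $f$ be conjugation by $t$. The conjugates of $t$ generate $\Gamma$, so the elements $gf(g)^{-1}$ generate $G$.

The stabilizer $K$ of $x$ has finite index and centralizes $t$. Hence $K=\langle H,ct^m\rangle$, where $H=K\cap G$, $c\in\operatorname{Fix}(f)$, and $m\ge1$ and $cH$ are uniquely determined. Since $t$ centralizes $H$, the core of $H$ in $G$ is normal in $\Gamma$, hence trivial. On $X=\Gamma/K$ the operation is $gK\triangleright g'K=gtg^{-1}g'K$. On the cosets $bt^jK$ this is the displayed formula.

Conversely, the data define such a rack on $\Gamma/K$. Because $H$ is core-free, the procedure above recovers the data. The choice of $x$ is immaterial by transitivity. Finally, the rack is idempotent exactly when $t\in K$. ∎

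A *mark* is a coset $cH\ne H$ as above. If $\mu(p^n)$ counts marked triples of index $p^n$, then
$$r(p^n)=r(p^{n-1})+q(p^n)+\mu(p^n).$$
Since $r(p^2)=2p^2-2p-2$ by [G], the formulas of Theorem 1 follow from the table.

### Types

The group $G$ is the displacement group of the quandle $R(G,f,H,1,1)$. We use the known theorem that *the displacement group of a connected quandle of $p$-power order is a $p$-group* (Bianco; see [BB, §4], and compare the appendix of [EGS]).

For a $p$-group, the generation condition says that $f-1$ is bijective on $G/G'$. Thus abelian triples have $\operatorname{Fix}(f)=1$. They give the connected affine quandles, for which we use Hou's list.

For nonabelian $G$, put $G_i=\gamma_i(G)/\gamma_{i+1}(G)$ and let $H_i$ be the image of $H\cap\gamma_i(G)$ in $G_i$. The *type* is $(d_1,\dots,d_k)$, where $k$ is the class of $G$ and $[G_i:H_i]=p^{d_i}$.

**Lemma 3.** *We have $H_1=H_k=0$, and $d_i=0$ implies $H_{i+1}=0$. The nonabelian triples of index at most $p^4$ have the types listed in the table.*

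*Proof.* The map $f-1$ is bijective on $G_1$, so $H_1=0$. A core-free subgroup meets the centre trivially, so $H_k=0$. If $d_i=0$, then $f$ is trivial on $G_i$. Hence $f-1$ is bijective on the quotient $G_{i+1}$ of $G_i\otimes G_1$, and $H_{i+1}=0$.

So the type has no two consecutive zeros and does not end in zero. Its entries sum to $\log_p[G:H]$. Also $d_1\ge2$, and $d_1=2$ forces $|G_2|=p$. These conditions leave only the listed types. ∎

The Lazard correspondence [K] is an equivalence between finite $p$-groups and nilpotent Lie rings of $p$-power order, both of class less than $p$. It matches subgroups with subrings and normal subgroups with ideals, and it preserves lower central series. We therefore classify Lie triples $(L,f,H)$. The group is $L$ with the Baker–Campbell–Hausdorff (BCH) product. The one exception, class 5 with $p=5$, is treated in §9.

### Conventions

Put $F=\mathbb F_p$, $\bar L=L/L'$ and $V=\bar L/p\bar L$. Write $f=s\varphi$, where $s$ and $\varphi$ are the $p'$-part and $p$-part of $f$, and put $D=\varphi-1$. A *module* is a $\mathbb Z[f^{\pm1}]$-module.

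Elements of $F^*$ act through their Teichmüller lifts. The *eigenvalue* of an element refers to $s$. Eigenvalues multiply under brackets, and 1 is not an eigenvalue on $V$. Put $L_0=\operatorname{Fix}(s)$, so that $H\subseteq\operatorname{Fix}(f)\subseteq L_0$. There are no marks when $H=L_0$.

**Extensions.** Let $Z=Fz$ have eigenvalue $\lambda$. An extension of a module $M$ by $Z$ is specified by the values in $Z$ of the relations in a minimal presentation of the eigenspace $M_\lambda$ over $\mathbb Z_p[[D]]$. These values are arbitrary and do not depend on the lifts of the generators.

Suppose $pM=0$. Decomposing $M_\lambda$ into blocks $\mathbb Z_p[[D]]/(p,D^k)$ shows that an extension is a pair of functionals
$$\xi\in(M_\lambda/DM_\lambda)^*,\qquad \eta\in(\ker D|_{M_\lambda})^*,$$
defined on lifts by $p\tilde v=\xi(v)z$ and $D\tilde v=\eta(v)z$. We write $\nu_v=(\xi(v),\eta(v))$.

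**Weights.** Generators called $x,y,z$ are rescaled by $\alpha,\beta,\gamma\in F^*$. The *weight* of a parameter is the factor by which it then changes. The number of orbits on $k$ nonzero parameters is the index of the image of their weights in $(F^*)^k$. In particular, the number of orbits of $d$-th powers on $F^k$ is
$$N(k,d)=1+g_d\frac{p^k-1}{p-1}.$$
Thus $N(2,1)=p+2$ and $N(2,2)=2p+3$.

## 3. Types (2,1) and (3,1)

Here $H=0$ and $Z=L'$ has order $p$. A triple is an extension of $\bar L$ by $Z$, together with an equivariant surjection $\Lambda^2V\to Z$. Marks exist when $Z$ has eigenvalue 1. They are then counted by the automorphism orbits on $Z\setminus0$.

If $\dim V=2$, the eigenvalue $\det f|_V$ of $Z$ is not an eigenvalue of $V$. So $L=\bar L\oplus\Lambda^2V$ is determined by the module $\bar L$.

**Case $\bar L=F^2$.** There are $p^2-p-1$ conjugacy classes in $GL_2(F)$ without eigenvalue 1. Of these, $p$ have determinant 1: there are $p-2$ separable classes, $-I$, and one Jordan block. The determinants of the centralizer fill $F^*$, except for a Jordan block, where they are the squares. This gives $p+1$ marked triples.

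**Case $\bar L=(\mathbb Z/p^2)x\oplus Fy$.** Let $x,y$ have eigenvalues $a,b$. If $a\ne b$, there are $p$ modules, one for each lift of $a$ to $\mathbb Z/p^2$. If $a=b$, there are $2p+1$ modules [H, Theorem 3.1]:

- (M1) $D=\theta p$, with $\theta\in F$;
- (M2) $Dx=y$, $Dy=0$;
- (M3) $Dx=0$, $Dy=px$;
- (M4) $Dx=y$, $Dy=\theta px$, with $\theta\in F^*$.

This gives $(p-2)(p^2-p+1)$ triples.

The modules (M2)–(M4) are cyclic or dual to cyclic, so their endomorphisms are polynomials in $D$. The determinants on $V$ of their automorphisms are therefore the squares. For the other modules all determinants occur. Taking $ab=1$ gives $p(p-3)+p+2(p+1)=p^2+2$ marked triples.

**Case $\bar L=F^3$.** The radical of the bracket is an invariant line $Fv$, say of eigenvalue $c$. Let $\bar f$ be the map induced on $V/Fv$. Then $Z$ has eigenvalue $\det\bar f$. There are three possibilities.

- $L=V/Fv\oplus Fv\oplus Z$ as a module. This gives $(p-2)(p^2-p-1)$ triples.
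- $V$ does not split over $Fv$. Then $c$ is an eigenvalue of $\bar f$, and $Z$ splits off. The extension $V$ is given by a nonzero functional on $\ker(\bar f-c)$, which is unique up to automorphisms. This gives $(p-2)(p-1)$ triples.
- $Z$ does not split off. Then $c=\det\bar f\ne1$, $V$ splits over $Fv$, and $\nu_v\ne0$ is taken up to scalars. This gives $(p^2-2p-1)(p+1)$ triples.

For marks we need $\det\bar f=1$. The first possibility gives $(p-2)(p+1)$ marked triples. The second gives $(p-3)+1+2$, from separable, scalar and Jordan $\bar f$ respectively. The sum is $p^2-2$.

Adding the last two cases gives the row (3,1).

## 4. Types (2,0,1) and (2,1,1)

In both types $|L|=p^4$ and $L$ has class 3. Choose eigenvectors $x,y$ generating $L$, of eigenvalues $a,b$, with
$$[x,y]=u,\qquad [x,u]=z,\qquad [y,u]=0.$$
The line $Fy\subset V$ is canonical. The eigenvalue $ab$ of $u$ differs from $a$, $b$ and $a^2b$. So $L=M\oplus Fu$, where $M$ is an arbitrary extension of $V$ by $Fz$.

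The changes of basis are $x\mapsto\alpha x+ky$, $y\mapsto\beta y$, with $k=0$ if $a\neq b$. The weights of $\nu_x$ and $\nu_y$ are $(\alpha\beta)^{-1}$ and $\alpha^{-2}$. For a Jordan block we take $Dx=y$, which forces $\alpha=\beta$.

| Action on $V$ | Parameters | Classes |
|---|---|---|
| $a\ne-1$, $ab\ne1$; diagonal or Jordan | none | $(p-3)(p-2)$ |
| $a\ne-1$, $ab=1$ | $\nu_x$ | $(p-3)(p+2)$ |
| $a=-1\ne b$ | $\nu_y$ | $(p-3)(2p+3)$ |
| $a=b=-1$, Jordan | $(\xi(x),\eta(y))$ | $2p+3$ |
| $-I$ | $\nu_y$, and $\nu_x$ modulo $F\nu_y$ | $(p+2)+4(p+1)$ |

In type (2,1,1) we have $H=0$. All rows occur, giving $4p^2-2p$ triples.

In type (2,0,1) we have $ab=1$ and $H=L_0=Fu$. This gives $p^2+6p+3$ triples, of which $7p+9$ have $a=-1$.

Marks occur only in type (2,1,1), and lie in $Fz$ or $Fu$.

- If $a^2b=1$, the mark has weight $(\alpha^2\beta)^{-1}$. Diagonal actions give $p-3$ classes and Jordan blocks give $3\varepsilon_3$.
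- If $ab=1$, the mark has weight $(\alpha\beta)^{-1}$. Rows 2, 4 and 5 give $(p-3)p^2$, $2p^2$ and $p^2+2p(p+1)$ classes.

The total is $p^3+2p^2+3p-3+3\varepsilon_3$.

## 5. Type (3,0,1)

Here $Z=\gamma_3(L)=Fz$ has eigenvalue $\lambda\ne1$, and $H=L_0$. So $L=M\oplus H$, where $M$ is an extension of $\bar L$ by $Z$. Since $H$ is core-free, the bracket embeds it in $\operatorname{Hom}(V,Z)$.

For $v_i\in M$, let $\omega(v_1,v_2)$ be the $Z$-component of $[v_1,v_2]$, and put $\tau(v_1,v_2,v_3)=[[v_1,v_2],v_3]$. These are equivariant $Z$-valued forms on $V$, alternating in $v_1,v_2$. Moreover
$$\tau\ne0,\qquad \sum_{\rm cyclic}\tau=0,\qquad \tau(fv_1,fv_2,v_3)=\tau(v_1,v_2,v_3).\tag{1}$$

Conversely, given such data, let $H$ be the span of the maps $\tau(v_1,v_2,\cdot)$. Set
$$[v_1,v_2]=\omega(v_1,v_2)+\tau(v_1,v_2,\cdot),\qquad [h,v]=h(v),\qquad [H,H]=0.$$
By (1), the Jacobi identity holds and $f$ fixes $H$. So we must classify the data $(M,Z,\omega,\tau)$.

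We use the independent weights $A=\alpha/\gamma$, $B=\beta/\gamma$ and $S=\gamma^2$. Note that $S$ ranges over the squares only.

### 5.1. The case $\bar L=\mathbb Z/p^2\oplus F$

By (1), $\det f|_V=1$, and so $\omega=0$. Also $\tau=\det\otimes\ell$, where $0\ne\ell\in V^*$ and $\ell f=\lambda\ell$.

**Distinct eigenvalues.** There are $p(p-3)$ modules and two choices of $\lambda$. The $\lambda$-eigenspace is cyclic with two relations. After normalizing $\ell$, their values can still be rescaled arbitrarily. This gives $2p(p-3)(p+2)$ classes.

In the remaining cases $a=b=\lambda=-1$.

**(M2), (M3), (M4).** The numbers of generators and relations are $(1,3)$, $(2,3)$ and $(1,2)$. Automorphisms act by scalars, with weight $\alpha^3/\gamma$ on $\ell$ and $\alpha/\gamma$ on the extension. This gives
$$N(3,2)+(p+1)N(3,2)+(p-1)N(2,2)$$
classes.

**(M1).** Write
$$p^2x=\xi_1z,\quad (D-\theta p)x=\eta_1z,\quad py=\xi_2z,\quad (D-\theta p)y=\eta_2z,\quad \ell=(\ell_1,\ell_2).$$
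The shear $y\mapsto y+kpx$ adds $k\xi_1$ to $\xi_2$, so we take $\xi_1\xi_2=0$. The shear $x\mapsto x+ky$ adds $k(\eta_2,\ell_2)$ to $(\eta_1,\ell_1)$.

The weights are $A$ for $\xi_1,\eta_1$ and $B$ for $\xi_2,\eta_2$. Those of $\ell_1,\ell_2$ are $A^2BS$ and $AB^2S$. For each $\theta$ the counts are:

| Normal form | $\xi=0$ | $\xi_1\ne0$ | $\xi_2\ne0$ |
|---|---|---|---|
| $\ell_2\ne0=\ell_1$; $\eta$ arbitrary | 6 | $4p$ | $3p$ |
| $\ell_1\ne0=\ell_2$; $\eta_1\eta_2=0$ | 4 | $p+2$ | $2p+2$ |

So (M1) gives $p(10p+14)$ classes. The total for §5.1 is $4p^3+16p^2+10p+3$.

### 5.2. The case $\bar L=F^3$

Write $\tau(v_1,v_2,v_3)=\det(v_1,v_2,Tv_3)z$ and $\omega(v_1,v_2)=\det(v_1,v_2,v)z$. Put $\delta=\det f|_V$. The conditions become
$$T\ne0,\quad \operatorname{tr}T=0,\quad Tf=\lambda T,\quad fT=\delta T,\quad fv=(\delta/\lambda)v.$$
A change of basis of determinant $d$ acts naturally on $T$ and $v$, and also multiplies them by $d/\gamma$.

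Both $\lambda$ and $\delta$ are eigenvalues. If $\lambda=\delta$, this eigenvalue is repeated, since otherwise $T$ would be a nonzero multiple of a rank-one projection. Hence the eigenvalues are always $\lambda,\lambda^{-1},\delta$. It follows that $v=0$ unless $\delta=\lambda^2$.

**(a) $\lambda\ne-1$ and $\delta\ne\lambda$.** Take eigenvectors $x,y,w$ for $\lambda,\lambda^{-1},\delta$ such that $Tx=tw$ and $v=v_0x$. If $w$ is rescaled by $\epsilon$, the weights of $t,v_0,\nu_x$ are $\alpha^2\beta/\gamma$, $\beta\epsilon/\gamma$ and $\alpha/\gamma$.

If $f$ is diagonal, the choices $v=0$ and $v\ne0$ give $(p-3)^2(p+2)$ and $(p-3)(p+2)$ classes.

Otherwise $\delta=\lambda^{-1}$, $Dy=w$ and $\epsilon=\beta$. Then $v=0$ gives $(p-3)(p+2)$ classes. If $v\ne0$, then $\lambda^3=1$, and normalizing $t=v_0=1$ leaves $\nu_x$ with weight $\alpha^{-3}$. This gives $\varepsilon_3(3p+4)$ classes.

**(b) $\lambda=\delta\ne-1$.** Here $T$ is a traceless operator on the plane $V_\lambda$. Rescaling the third basis vector rescales $T$ freely.

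If $D|_V\ne0$, then $T\in FD$ and there are $p+2$ classes. If $D|_V=0$, we need the $GL_2$-orbits on $\mathbb P(\mathfrak{sl}_2)\times(V_\lambda^*)^2$. Identify $\mathbb P(\mathfrak{sl}_2)$ with binary quadratic forms up to scalars, and split according to $\dim\langle\xi,\eta\rangle$.

- Dimension 0 gives 3 classes.
- Dimension 1 gives $p+1$ ratios $[\xi:\eta]$. Each has 5 classes, distinguished by the number of roots of the form and by whether the common kernel of $\xi,\eta$ is a root.
- Dimension 2 gives $p^2+p+1$ classes.

The total is $(p-3)(p^2+7p+11)$.

**(c) $\lambda=-1\ne\delta$.** The $\delta$-eigenline is a central direct summand. Its complement has type (2,0,1) with $a=-1$. This gives $(p-3)(7p+9)$ classes.

In the remaining cases $\lambda=\delta=-1$ and $TD=DT=0$.

**(d) $D|_V$ has rank 2.** Then $T=tD^2$. The weight of $t$ is $\alpha^3/\gamma$, and both extension parameters have weight $\alpha/\gamma$. This gives $2p+3$ classes.

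**(e) $D|_V$ has rank 1.** Choose a basis with $De_1=e_3$ and $De_2=De_3=0$, rescaled by $(\alpha,\beta,\alpha)$. Then
$$Te_1=t_1e_2+t_0e_3,\qquad Te_2=t_2e_3,\qquad Te_3=0.$$
The extension parameters $\xi_1,\eta_3$ have weight $A$, and $\xi_2,\eta_2$ have weight $B$. The weights of $t_0,t_1,t_2$ are $A^2BS$, $A^3S$ and $AB^2S$.

The unipotent elements of the centralizer translate $(t_0,\xi_1,\eta_2)$ by the span of $(t_2,\xi_2,0)$ and $(-t_1,0,\eta_3)$. The numbers of scaling orbits on $t$, by support, are:

| Constraint | $t_0$ | $t_1$ | $t_2$ | $t_1,t_2$ | $t_0,t_2$ | $t_0,t_1$ |
|---|---|---|---|---|---|---|
| $A=B=1$ | 2 | 2 | 2 | $2(p-1)$ | | |
| $B=1$ | 2 | 1 | 1 | $g_4$ | 2 | |
| $A=1$ | 1 | 2 | 2 | 4 | | 2 |
| none | 1 | 1 | 1 | 2 | | |

This yields four families.

- If $\xi_2\eta_3\ne0$, take $\xi_1=\eta_2=0$. Then $t\neq0$ is taken modulo squares, giving $2(p^2+p+1)$ classes.
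- If $\xi_2\ne0=\eta_3$, take $\xi_1=t_0t_1=0$, with $\eta_2$ arbitrary. This gives $p(6+g_4)$ classes.
- If $\eta_3\ne0=\xi_2$, take $\eta_2=t_0t_2=0$, with $\xi_1$ arbitrary. This gives $11p$ classes.
- If $\xi_2=\eta_3=0$, take $t_0=0$ unless $t_1=t_2=0$. The four vanishing patterns of $(\xi_1,\eta_2)$ give $(2p+4)+(4+g_4)+9+5$ classes.

The total is $2p^2+23p+26+\varepsilon_4(p+1)$.

**(f) $D|_V=0$.** Transpose $T$ so that it acts on $V^*$. After absorbing $\gamma$ into the change of basis, the equivalence is
$$(T,\xi,\eta)\sim(\sigma gTg^{-1},g\xi,g\eta),\qquad \sigma\det g\text{ a square}.$$
An orbit of the full group $GL_3\times F^*$ splits in two exactly when $\sigma\det g$ is a square throughout its stabilizer. We again split according to $\dim\langle\xi,\eta\rangle$.

*Dimension 0.* No orbit splits, because $g$ may be scalar. A cyclic $T$ is determined by its characteristic polynomial, whose two coefficients have weights $\sigma^2,\sigma^3$. This gives $p+2+g_3$ classes. The nonzero noncyclic $T$ give two more, so there are $n_0=p+4+g_3$ classes.

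*Dimension 1.* Fix one of the $p+1$ ratios $[\xi:\eta]$. Then $g$ fixes a vector $e_1$, and there are three possibilities.

- The vector $e_1$ is cyclic for $T$. The invariants are the characteristic polynomial up to scaling and the square class of $\det(e_1,Te_1,T^2e_1)$. This gives $2(p+2+g_3)$ classes.
- The vector $e_1$ generates a plane. Write $Te_1=e_2$, $Te_2=be_1-ae_2$ and $Te_3=ae_3+ke_1$. The parameter $k$ can be removed unless $b=2a^2$. The weights of $a,b,k$ are $\sigma,\sigma^2,\sigma S$, with $S$ any square. This gives $p+3$ classes with $k=0$ and 3 with $k\ne0$.
- The vector $e_1$ is an eigenvector. Then $T$ is determined by the induced operator $C$ on the quotient plane and a functional on $\ker(C+\operatorname{tr}C)$.
  - If the functional is zero, $C$ is scalar (1 class), separable ($p+1$), a nilpotent Jordan block (2), or another Jordan block (2).
  - Otherwise $C$ is zero (1), a nilpotent Jordan block (2), or has eigenvalues proportional to $(1,-2)$ (1).

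Each ratio thus gives $n_1=4p+20+2g_3$ classes.

*Dimension 2.* Now $g$ fixes $e_1,e_2$. Write
$$T=\begin{pmatrix}C&b\\ r&-\operatorname{tr}C\end{pmatrix}.$$
The weights of $C,r,b$ are $\sigma,S,\sigma^2/S$, with $S$ any square.

If $r\ne0$, it has $2(p+1)$ classes. The shears act freely, by $C\mapsto C+ur$ with $u\in F^2$. Two parameters of weight $\sigma$ and two of weight $\sigma^2$ remain. They give $p^2(p+1)+2p+3$ classes for each class of $r$.

If $r=0$, then $b$ is taken in the cokernel of $C+\operatorname{tr}C$. This matrix is arbitrary, since $p\ne3$. Its ranks 2, 1 and 0 give $p^3-p$, $3(p+1)^2$ and $2(p+1)$ classes.

So dimension 2 gives $n_2=2p^4+5p^3+9p^2+17p+11$ classes. The total for (f) is
$$n_0+(p+1)n_1+n_2=2p^4+5p^3+13p^2+44p+38+\varepsilon_3(2p+3).$$

Cases (a)–(f) sum to
$$2p^4+7p^3+24p^2+42p+13+\varepsilon_3(5p+7)+\varepsilon_4(p+1).$$
Adding §5.1 gives the row (3,0,1).

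## 6. Type (2,1,0,1)

The layer $\gamma_3/\gamma_4$ is a nonzero quotient of $V\otimes\Lambda^2V$ on which $f$ is trivial. Hence $V$ has eigenvalues $a,a^{-2}$ with $a\ne\pm1$. The next three layers have eigenvalues $a^{-1},1,a$. Therefore
$$L=M\oplus Fu\oplus H,\qquad u=[x,y],\qquad H=L_0,$$
where $M$ is an extension of $V$ by $\gamma_4=Fz$.

Define $Q$ on $V$ by $[v,[v',u]]=Q(v,v')z$. It is nonzero, and the only nontrivial Jacobi identity says that it is symmetric. Core-freeness says that $v\mapsto[v,u]$ identifies $V/\operatorname{rad}Q$ with $\gamma_3/\gamma_4\cong H$. The condition that $f$ fix $H$ is $DV\subseteq\operatorname{rad}Q$.

**Case $a^3\ne1$.** Let $x,y$ have eigenvalues $a,a^{-2}$. The brackets are
$$[x,y]=u,\qquad [x,u]=h,\qquad [x,h]=z,\qquad [y,u]=\kappa z,$$
where $\kappa=0$ unless $a^2=-1$. The weights of $\nu_x$ and $\kappa$ are $(\alpha^2\beta)^{-1}$ and $\beta/\alpha^2$. The choices $\kappa=0$ and $\kappa=1$ give $(p-3-\varepsilon_3)(p+2)$ and $\varepsilon_4(4p+5)$ classes.

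**Case $a^3=1$.** Now $[M,u]=H$, so the data are $(D|_V,Q,\xi,\eta)$. A change of basis of determinant $d$ acts naturally on $Q$ and also multiplies it by $d/\gamma$.

If $Dx=y$ on $V$, only $Q(x,x)$ is nonzero. Normalizing it leaves two extension parameters of weight $\alpha^{-3}$. This gives $3p+4$ classes.

If $D|_V=0$, split according to $\dim\langle\xi,\eta\rangle$.

- Dimension 0 gives 3 classes.
- In dimension 1, fix the ratio and take $\nu_y=0$. The entries $Q_{xx},Q_{xy},Q_{yy}$ have weights $\alpha^2\beta,\alpha\beta^2,\beta^3$. After a shear $x\mapsto x+ky$, the support of $Q$ is $\{xx\}$, $\{xy\}$, $\{yy\}$ or $\{xx,yy\}$. This gives $(p+1)(1+1+3+6)$ classes.
- In dimension 2, $Q$ is taken modulo cubes. This gives $3(p^2+p+1)$ classes.

This case contributes $\varepsilon_3(3p^2+17p+21)$. Adding the two cases gives the row (2,1,0,1).

## 7. Type (2,0,2)

Here $\det f|_V=1$, $H=L_0\cong\Lambda^2V$ and $\gamma_3\cong V\otimes\Lambda^2V$. So $L=M\oplus H$ with the evident brackets, where $M$ is an arbitrary extension of $V$ by $V\otimes\Lambda^2V$. We need the orbits of the centralizer of $f|_V$ on these extensions.

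**Case $f|_V\neq-I$.** Then $V=\mathbb Z_p[f]/(p,\chi(f))$ is cyclic, with $\chi$ quadratic. An extension is given by the values of these two relations, that is, by an element of $V^2=F^4$. The centralizer consists of polynomials in $f$, so it acts through its determinant. The $p-2$ separable classes and the Jordan block give $(p-2)N(4,1)+N(4,2)$ triples.

**Case $f|_V=-I$.** The operators $p$ and $D$ give two arbitrary elements of
$$\operatorname{Hom}(V,V\otimes\Lambda^2V)\cong V\otimes V.$$
The triples thus correspond to pairs of $2\times2$ matrices up to simultaneous congruence. Split each matrix into its alternating part and a binary quadratic form.

Suppose the alternating parts are not both zero. They determine one of $p+1$ ratios and reduce the group to $SL_2$. There are $p+1$ classes of nonzero forms under $SL_2$, and $PSL_2$ acts freely on independent pairs of forms. So pairs spanning a space of dimension 0, 1 and 2 give $1$, $(p+1)^2$ and $2(p^3-1)$ classes for each ratio.

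Suppose both alternating parts vanish. Dependent pairs give $1+4(p+1)$ classes. An independent pair spans a plane which is orthogonal, for the discriminant pairing, to a split, anisotropic or degenerate form. The stabilizer of that plane acts on it through a group of order $(p-1)^2/2$, $p^2-1$ or $p(p-1)^2/2$ respectively. Dividing $|GL_2(F)|$ by these orders gives $2p(p+1)$, $p(p-1)$ and $2(p+1)$ classes.

Thus $-I$ contributes $2p^4+3p^3+6p^2+9p+7$. Adding the first case gives the row (2,0,2).

## 8. Types (2,0,1,1) and (2,0,1,0,1)

In both types $\det f|_V=1$ and $|\gamma_3/\gamma_4|=p$. Choose eigenvectors $x,y$ generating $L$, with $[y,L']\subseteq\gamma_4$. The line $Fy\subset V$ is canonical. Put
$$u=[x,y],\qquad w=[x,u],\qquad h=[x,w].$$
The eigenvalues of $x,y,u,w,h$ are $a,a^{-1},1,a,a^2$.

We first work modulo $\gamma_5$. Then $[y,w]=[x,[y,u]]=0$, so $h$ spans $\gamma_4$. By its eigenvalue, $px$ is a multiple of $w$, and $[x,px]=0$ forces $px=0$. It follows that $[x,py]=0$. Hence
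$$px=0,\qquad py\in Fh,\qquad [y,u]\in Fh\pmod{\gamma_5}.\tag{2}$$
The last two elements vanish modulo $\gamma_5$ unless $a^3=1$.

### 8.1. Type (2,0,1,1)

**Case $a\ne-1$.** Here $H=L_0=Fu$, and
$$Dx=\eta w,\qquad py=\xi_2h,\qquad Dy=\eta_2h,\qquad [y,u]=\kappa h.$$
The last three parameters vanish unless $a^3=1$. All remaining values define triples, and the shears $x\mapsto x+lw$, $y\mapsto y+lh$ do not change them. The weights of $\eta$, $(\xi_2,\eta_2)$ and $\kappa$ are $(\alpha\beta)^{-1}$, $\alpha^{-3}$ and $\beta/\alpha^2$.

So each $a$ with $a^3\ne1$ gives 2 classes. Each $a$ with $a^3=1$ gives $2N(2,3)+N(3,3)=3p^2+9p+12$ classes.

**Case $a=-1$.** Here $L_0=\langle u,h\rangle$ and $H=F(u+\theta h)$. Replacing $y$ by $y+\theta w$ makes $H=Fu$, and then $y$ is determined up to a scalar. Since $Du=0$, we have $Dy=0$ and $Dx=jy+\eta w$.

Shears of $x$ do not change $j,\eta$, whose weights are $\alpha/\beta$ and $(\alpha\beta)^{-1}$. This gives 5 classes.

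A mark can be normalized to $h+H$, which forces $\beta=\alpha^{-3}$. The weights become $\alpha^4$ and $\alpha^2$, giving $2p+1+g_4$ marked triples. This proves the row (2,0,1,1).

### 8.2. Type (2,0,1,0,1)

Now $a=-1$, $s^2=1$, $H=L_0=\langle u,h\rangle$ and $\gamma_5=Fz$. By (2) and the Jacobi identity, $pL'=0$ and the remaining relations are
$$[y,u]=\kappa z,\quad [x,h]=\rho z,\quad [y,h]=[w,u]=\sigma z,\quad px=\xi_1z,\quad py=\xi_2z.\tag{3}$$
Other brackets vanish, and $(\rho,\sigma)\ne(0,0)$. These relations always define a Lie ring: only the Jacobi identities for $(x,y,u)$ and $(x,y,w)$ need checking.

Since $Du=0$, the element $Dy$ has no $w$-component. So
$$Dx=jy+\eta w+\eta_1z,\qquad Dy=\eta_2z.$$
Then $Dw=(j\kappa+\eta\sigma)z$ and $Dh=0$. Substitution in (3) shows that $1+D$ is an automorphism exactly when $j\sigma=j\xi_2=0$.

Put $\nu_x=(\xi_1,\eta_1)$, $\nu_y=(\xi_2,\eta_2)$, $P=(\alpha\beta)^{-1}$ and $S=\alpha^{-2}$. Besides rescalings, the changes of generators are
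$$x\mapsto x+ky+lw+n'z,\qquad y\mapsto y+mw+nz.$$

**Case $\sigma\ne0$.** Here $j=0$. The shears add $k\sigma$ to $\rho$ and $2m\sigma$ to $\kappa$. Normalize $\sigma=1$ and $\rho=\kappa=0$. The remaining shears act trivially. The weights of $\eta,\nu_x,\nu_y$ are $P,P^2,PS$. The choices $\nu_y=0$ and $\nu_y\ne0$ give
$$p^2+N(2,2)\qquad\text{and}\qquad (p+1)\bigl(2p^2+N(2,4)\bigr)$$
classes.

**Case $\sigma=0$.** Normalize $\rho=1$. The weights of $j,\eta,\kappa,\nu_x,\nu_y$ are
$$P/S,\qquad P,\qquad S^2/P,\qquad PS,\qquad S^2.$$

If $j\ne0$, take $y=Dx$. Then $j=1$, $\eta=\eta_1=\xi_2=0$ and $P=S$. The remaining shears do not change $\kappa,\xi_1,\eta_2$, whose weights are $S,S^2,S^2$. This gives $2p^2+N(2,4)$ classes.

If $j=0$, the shears change only $\nu_x$, by
$$\nu_x\mapsto\nu_x+k\nu_y-(0,(m+k\kappa)\eta).$$
There are three families.

- If $\eta\ne0$, take $\eta=1$ and $\eta_1=\xi_1\xi_2=0$, so that $P=1$. The choices $\xi_1\neq0$ and $\xi_1=0$ give $2p^2+N(3,4)$ classes.
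- If $\eta=\kappa=0$, take $\nu_x$ modulo $F\nu_y$. This gives $(p+2)+2g_4(p+1)$ classes.
- If $\eta=0$ and $\kappa=1$, then $\nu_x$ modulo $F\nu_y$ has weight $S^3$. This gives $N(2,6)$ classes with $\nu_y=0$, and $g_4(p+1)+2(p^2-1)$ with $\nu_y\neq0$.

The total for §8.2 is
$$2p^3+9p^2+4p+7+g_6(p+1)+g_4(2p^2+7p+6).$$
Since $g_6=2+2\varepsilon_3$, this is the last row of the table. Theorem 1 is now proved for $p\ge7$.

## 9. Class 5 when p = 5

The Lie calculations of §8.2 hold for $p=5$, but the Lazard correspondence does not apply. We construct the groups directly and match their isomorphism classes with those of §8.2.

**The groups.** For $(\rho,\sigma)=(1,0)$ or $(0,1)$, let $\mathcal L$ be the $\mathbb Z_5$-Lie algebra with basis $X,Y,U,W,E,K,Z$ and brackets
$$[X,Y]=U,\quad [X,U]=W,\quad [X,W]=E,\quad [Y,U]=K,$$
$$[X,E]=\rho Z,\qquad [Y,E]=[W,U]=\sigma Z.$$
Let $\mathcal P$ be the closed subgroup generated by $X,Y$ in $\mathcal L\otimes\mathbb Q_5$, with the BCH product.

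The BCH terms of degree at most 4 are 5-integral. The term $B_5$ of degree 5 depends only on its arguments modulo the derived algebra, and
$$B_5(aX,bY)=\Bigl(-\frac{\rho a^4b}{720}+\frac{\sigma a^3b^2}{360}\Bigr)Z.$$
Hence $\mathcal P'=\mathcal L'$, and $\mathcal P$ is the union of the sets $aX+bY+B_5(aX,bY)+\mathcal L'$ with $a,b\in\mathbb Z_5$.

For $\kappa,\xi_1,\xi_2\in F$, put
$$I=5\mathcal L'+\langle K-\kappa Z,\ 5X-\xi_1Z,\ 5Y-\xi_2Z\rangle.$$
The three displayed generators are central modulo $5\mathcal L'$. So $I$ is a normal subgroup of index $5^6$ in $\mathcal P$.

**Every group of this type is some $\mathcal P/I$.** Let $(G,f,H)$ have type (2,0,1,0,1). The Lazard correspondence and (2) apply to $G/\gamma_5(G)$. As before, $|G|=5^6$, $s^2=1$ and $H=C_G(s)$. Choose generators $x,y$ as in §8, inverted by $s$, with $(\rho,\sigma)$ normalized in the graded Lie ring of $G$.

Map the free pro-5 group of class 5 on $X,Y$ onto $G$. By the same integrality, its derived group is the derived algebra of the free $\mathbb Z_5$-Lie algebra of class 5. This derived algebra has class 2, and $(\operatorname{ad}X)^4$ and $(\operatorname{ad}Y)^4$ vanish on it. So the closed normal subgroups contained in it are exactly the ideals contained in it.

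By (2), the elements $K,5X,5Y$ map into the central subgroup $\gamma_5(G)$. The kernel therefore contains $[X,K]$, $[Y,K]$, and whichever of $[X,E]$, $[Y,E]$ was normalized to zero. So the map factors through $\mathcal P$.

Its kernel in $\mathcal P$ contains the three displayed generators of some $I$. It also contains the group commutator of $5X$ and $Y$, which generates the ideal $5\mathcal L'$. Comparing orders gives $G=\mathcal P/I$.

**Comparison with Lie rings.** Put $Y^*=Y-\rho Z/720$, and let $\mathcal L^*\cong\mathcal L$ be generated by $X,Y^*$. Then $I$ is an ideal of $\mathcal L^*$. The quotient $\mathcal L^*/I$ is the Lie ring (3), with $\xi_2$ replaced by $\xi_2+\rho$.

Let $\mathcal A$ be the group of automorphisms of $\mathcal L\otimes\mathbb Q_5$ given by
$$X\mapsto\alpha X+kY^*+O_1,\qquad Y^*\mapsto\beta Y^*+O_2.$$
Here $\alpha^4=\beta^4=1$, $k\in\mathbb Z_5$, $O_i\in\langle W,K,Z\rangle$, and $k=0$ if $\sigma=1$.

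These maps preserve both $\mathcal L^*$ and $\mathcal P$. For $\sigma=1$ this is immediate. For $\rho=1$, the equation $\alpha^4=1$ gives $Z\mapsto\beta Z$, hence $Y\mapsto\beta Y+O_2$, and also
$$\alpha X+kY^*=\alpha X+kY+B_5(\alpha X,kY).$$

Every $s$-equivariant isomorphism between groups $\mathcal P/I$ is induced by $\mathcal A$. Indeed, on $V$ it preserves $Fy$, and also $Fx$ when $\sigma=1$. Each coset of the derived group contains exactly $|G':C_G(s)|=25$ elements inverted by $s$, and varying $O_i$ produces all of them. The same argument applies to the Lie rings $\mathcal L^*/I$.

In both settings, $\varphi$ therefore lifts to an element of $\mathcal A$ preserving $I$, with $\alpha=\beta=1$ and $k^5=k$. The set of elements with $\alpha=\beta=1$ and $k^5=k$ is stable under conjugation by $\mathcal A$.

Additive and BCH cosets of $I\cap\mathcal L'$ coincide. Hence the following hold for both the groups and the Lie rings.

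- Two such lifts induce the same automorphism exactly when they have the same $k$ and their $O_i$ agree modulo $I$.
- A lift induces the identity on $\operatorname{Fix}(s)$ exactly when $\varphi U-U$ and $\varphi E-E$ lie in $I$.

So group triples and Lie triples are classified by the same set of $\mathcal A$-orbits. This completes the proof of Theorem 1. ∎

## References

[B] M. Bonatto, *On simply connected quandles*, arXiv:2504.19109.

[BB] G. Bianco, M. Bonatto, *On connected quandles of prime power order*, arXiv:1904.12801.

[EGS] P. Etingof, R. Guralnick, A. Soloviev, *Indecomposable set-theoretical solutions to the quantum Yang–Baxter equation on a set with a prime number of elements*, J. Algebra 242 (2001), 709–719.

[G] M. Graña, *Indecomposable racks of order $p^2$*, arXiv:math/0203157.

[H] X.-D. Hou, *Finite modules over $\mathbb Z[t,t^{-1}]$*, arXiv:1107.2076.

[HSV] A. Hulpke, D. Stanovský, P. Vojtěchovský, *Connected quandles and transitive groups*, arXiv:1409.2249.

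[J] D. Joyce, *A classifying invariant of knots, the knot quandle*, J. Pure Appl. Algebra 23 (1982), 37–65.

[K] E. I. Khukhro, *$p$-Automorphisms of Finite $p$-Groups*, Cambridge University Press, 1998, Chapters 9–10.

[SV] I. Stuhl, P. Vojtěchovský, *Enumeration of involutory latin quandles, Bruck loops and commutative automorphic loops of odd prime power order*, arXiv:1911.05005.

[V] L. Vendramin, *On the classification of quandles of low order*, arXiv:1105.5341.
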